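# On Bayesian estimation and general data-fidelity terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** An unknown signal can be estimated by averaging a posterior distribution, or by minimizing a data-fidelity term plus a penalty. Gribonval and Nikolova characterized noise models for which the first estimator (MMSE) is, for every prior, of the second kind with a *quadratic* fidelity. They asked what happens with other fidelities, and in particular whether Poisson denoising can be expressed with the Kullback–Leibler divergence.

We answer both questions for positive likelihoods that are continuous in the unknown, on an open convex domain. A nondegenerate fidelity that works for every prior exists if and only if every likelihood ratio is monotone along every segment. The negative log-likelihood is then such a fidelity.

We also classify these models. In dimension at least two, an identifiable model with at least four inequivalent observations qualifies exactly when it is an exponential family whose natural parameter is a projective function of the unknown, or a fixed power of affine functions of the unknown, up to a factor independent of the observation. The fidelity is then essentially unique. For Poisson noise, the Kullback–Leibler divergence works in dimension one, while in higher dimension no nontrivial fidelity works.

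## 1. Introduction and overview

Let the unknown $x$ range over a nonempty open convex set $\mathcal X\subset\mathbb R^n$, and the observation $y$ over an arbitrary nonempty set $\mathcal Y$. Throughout, the likelihood $q(y|x)$ is **positive and continuous in $x$**. It need not be normalized. We write $\ell_y:=\log q(y|\cdot)$ and call the functions $\ell_{y'}-\ell_y$ *log-ratios*. Two observations are *equivalent* if their log-ratio is constant.

**The Bayesian estimator.** A prior $P$ on $\mathcal X$ is *admissible* if $\int(1+\|x\|)\,q(y|x)\,dP(x)<\infty$ for all $y$. Its minimum mean squared error (MMSE) estimator is
$$f_P(y):=\frac{\int x\,q(y|x)\,dP(x)}{\int q(y|x)\,dP(x)}\in\mathcal X .$$

**Variational representations.** A *fidelity* is any function $D:\mathcal X\times\mathcal Y\to\mathbb R$, with no regularity assumed. It *represents* $f_P$ if there is a penalty $\varphi:\mathcal X\to\mathbb R\cup\{+\infty\}$, not identically $+\infty$, such that
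$$f_P(y)\in\arg\min_{x\in\mathcal X}\{D(x,y)+\varphi(x)\},\qquad\forall y\in\mathcal Y.\tag{1}$$
It is *universal* if it represents $f_P$ for every admissible $P$, with $\varphi$ depending on $P$. For $D=-\log q$, problem (1) is maximum a posteriori (MAP) estimation with the true noise model and a pseudo-prior $e^{-\varphi}$, which need not be normalizable.

### 1.1. Representations with a quadratic fidelity

Gribonval [5] proved that least squares is universal for white Gaussian denoising. Gribonval and Machart [6] treated linear inverse problems with colored Gaussian noise.

The closest work to ours is that of Gribonval and Nikolova [7], who fix $D=\frac12\|y-x\|^2$ and let the noise model vary. In dimension one their criterion is the monotone likelihood ratio property [9]. In higher dimension, for open $\mathcal Y$ and $q$ continuously differentiable in each variable, they show that universality forces
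$$q(y|x)=\exp\big(\kappa\langle x,y\rangle-a(x)-b(y)\big),\qquad\kappa\ge0,\tag{2}$$
and they prove a converse. Later work in the Gaussian case describes the penalty through Hamilton–Jacobi equations [2] and studies its dependence on the noise level [10].

### 1.2. Representations with other fidelities

Hurault et al. [8] study MAP and MMSE denoisers for exponential-family noise adapted to a Bregman divergence. Okudo and Yano [11] seek pairs of priors whose posterior mean and MAP estimate agree up to $o_p(1/N)$ with $N$ samples, and give an information-geometric sufficient condition for their existence.

The exact problem for general fidelities, with the Poisson model singled out, is raised in [7, Section 1.5]. To our knowledge it has remained open.

### 1.3. Contribution: all noise models with a universal fidelity

A *trivial* fidelity $a(x)+b(y)$ is always universal, since the penalty $-a$ makes every point a minimizer. To exclude such degeneracies, call $D$ *faithful* if, for all $y,y'$, the log-ratio $\ell_{y'}-\ell_y$ is a function of $D(\cdot,y)-D(\cdot,y')$.

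**Theorem 1.** *The following properties are equivalent:*

(a) *$-\log q$ is universal;*

(b) *some faithful fidelity represents $f_P$ for every prior with at most three atoms;*

(c) *every log-ratio is monotone along every segment of $\mathcal X$.*

*Faithfulness in (b) is automatic if the penalties can be chosen so that the minimizers in (1) are unique.*

The direction of monotonicity in (c) may depend on the segment and on the two observations.

#### 1.3.1. Scalar unknowns

**Proposition 1 (scalar Poisson noise).** *Let $q(y|x)=x^ye^{-x}/y!$, with $x>0$ and $y\in\mathbb N$. The Kullback–Leibler fidelity $y\log(y/x)-y+x$ is universal.*

**Proposition 2 (scalar additive noise).** *Let $\mathcal X=\mathcal Y=\mathbb R$ and $q(y|x)=p_N(y-x)$, with $p_N$ a positive continuous density. A faithful universal fidelity exists if and only if $p_N$ is log-concave.*

#### 1.3.2. Multivariate unknowns

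Call $q$ *identifiable* if $q(\cdot|x)$ and $q(\cdot|x')$ are not proportional when $x\ne x'$.

**Proposition 3 (identifiable models).** *Let $n\ge2$, and let $q$ be identifiable with at least four pairwise inequivalent observations. A faithful universal fidelity exists if and only if $q$ has one of the forms*
$$q(y|x)=\exp\Big(a(x)+\frac{A_y(x)}{B(x)}\Big),\qquad A_y,B\text{ affine},\quad B>0\text{ on }\mathcal X,\tag{3}$$
$$q(y|x)=e^{a(x)}A_y(x)^\alpha,\qquad A_y\text{ affine},\quad A_y>0\text{ on }\mathcal X,\quad\alpha\ne0.\tag{4}$$
*The universal fidelities are then exactly $-\kappa\log q$ plus a trivial fidelity, with $\kappa\geq0$. For $\kappa>0$ the minimizers in (1) can be made unique.*

**Example 1 (unknown noise level).** Let $Y=L\xi+\sqrt v\,N$, with $N$ standard Gaussian and $x=(\xi,v)$, $v>0$. This has the form (3), with $B(x)=v$ and $A_y(x)=\langle y,L\xi\rangle-\|y\|^2/2$. Thus the *joint* MMSE estimator of the signal and the variance is a penalized maximum likelihood estimator, for every admissible joint prior.

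**Example 2 (beyond exponential families).** A centered Student vector in $\mathbb R^m$ with unknown inverse scale matrix $x$ has likelihood proportional to $(\det x)^{1/2}(1+y^Txy/\nu)^{-(\nu+m)/2}$. This has the form (4).

**Proposition 4 (multivariate Poisson noise).** *Let $n\ge2$ and $q(y|x)=\prod_ix_i^{y_i}e^{-x_i}/y_i!$, with $\mathcal X=(0,\infty)^n$ and $\mathcal Y=\mathbb N^n$. Every universal fidelity is trivial.*

**Proposition 5 (multivariate additive noise).** *Let $\mathcal X=\mathcal Y=\mathbb R^n$, $n\ge2$, and $q(y|x)=p_N(y-x)$, with $p_N$ a positive continuous density. A faithful universal fidelity exists if and only if $p_N$ is Gaussian, with arbitrary mean and covariance.*

For least squares, we remove the differentiability and openness assumptions of [7, Lemma 4].

**Proposition 6 (least squares).** *Let $\mathcal Y\subset\mathbb R^n$ be any set not contained in a line. Then $\frac12\|y-x\|^2$ is universal if and only if (2) holds.*

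### 1.4. Discussion and extensions

Necessity of (c) is a one-dimensional argument. Sufficiency requires passing from inequalities for pairs of observations to inequalities for cycles. A similar issue arises in mechanism design [13], but the convexity assumption used there is not available for our family $\{\ell_y\}$.

We proceed by classifying the models. The level sets of three log-ratios with zero sum form a hexagonal web of hyperplanes, and the Graf–Sauer theorem [3, 1] relates such webs locally to cubic curves. We include a proof of this classical step under our weak regularity, and then show that the description holds on all of $\mathcal X$.

We do not treat likelihoods with zeros or nonconvex domains, which some results of [7] allow.

## 2. When does a universal fidelity exist?

After some reminders, we derive a necessary condition and state the classification. We then deduce the results of Section 1. Longer proofs are postponed to the Appendix.

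### 2.1. Reminders on cyclical monotonicity

For a fixed admissible prior, put
$$c(y,y'):=\ell_y(f_P(y))-\ell_{y'}(f_P(y)).$$
The next lemma is Rockafellar's construction of a potential, in the form given by Rochet [12].

**Lemma 1.** *If $w:\mathcal Y\to\mathbb R$ satisfies*
$$w(y')-w(y)\le c(y,y'),\qquad\forall y,y',\tag{5}$$
*then $-\log q$ represents $f_P$. If (5) is strict whenever $f_P(y)\ne f_P(y')$, the minimizers can be made unique. A solution of (5) exists if $\sum_{i=1}^kc(y_i,y_{i+1})\ge0$ for every cycle $y_1,\dots,y_{k+1}=y_1$.*

*Proof.* Let $\varphi:=\sup_{y'}\{\ell_{y'}+w(y')\}$. Then $\varphi-\ell_y\ge w(y)$, with equality at $f_P(y)$ by (5). In the strict case, redefine $\varphi$ as $+\infty$ outside $f_P(\mathcal Y)$.

For the last claim, fix $y_0$ and let $w(y)$ be the infimum of the sums of $c$ along finite paths from $y_0$ to $y$. It is at least $-c(y,y_0)$ and satisfies (5). ∎

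### 2.2. Quasi-affine functions and their walls

Call $u:\mathcal X\to\mathbb R$ *quasi-affine* if it is continuous and monotone along every segment. Its level, sublevel and superlevel sets are convex. A *wall* of $u$ is a nonempty level set with empty interior. All but countably many nonempty level sets are walls.

**Lemma 2.** *Let $u$ be quasi-affine, $x\in\mathcal X$ and $s=u(x)$. There is a nonconstant affine function $A$ vanishing at $x$, positive on $\{u>s\}$ and negative on $\{u<s\}$. In particular $u=s$ on $\mathcal X\cap\{A=0\}$. If $\{u=s\}$ is a wall, then $\operatorname{sign}A=\operatorname{sign}(u-s)$ on $\mathcal X$.*

*Proof.* The case of constant $u$ is clear. Otherwise, consider the convex hull of the union of the open convex sets $\{z-x:u(z)>s\}$ and $\{x-z':u(z')<s\}$. If it contained $0$, two points with $u(z)>s>u(z')$ would lie on one ray from $x$, contradicting monotonicity. Separating this open hull from $0$ gives $A$.

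If $u(z)=s$ and $A(z)\ne0$, the convex set $\{u=s\}$ contains $z$ and $\mathcal X\cap\{A=0\}$, so it has interior points. ∎

**Lemma 3.** *Under (c), $c(y,y')+c(y',y)\ge0$ for all $y,y'$.*

*Proof.* Let $u=\ell_{y'}-\ell_y$, $m=f_P(y)$, $m'=f_P(y')$, and let $\mu$ be the posterior given $y$. Take $A$ from Lemma 2 at $m$. Since $\int A\,d\mu=0$,
$$A(m')\int e^u\,d\mu=\int A\,\big(e^u-e^{u(m)}\big)\,d\mu\ge0 .$$
Hence $u(m')\ge u(m)$, which is the claim. ∎

We also need a version of Pexider's functional equation.

**Lemma 4.** *On a connected open set $O$, let $v_1,v_2,v_3$ be $C^1$ functions with zero sum and everywhere pairwise independent gradients. Let $g_1,g_2,g_3:O\to\mathbb R$ have zero sum. Assume one of the following:*

(i) *$g_i=h_i\circ v_i$ with $h_i$ continuous, for each $i$;*

(ii) *$v_i(x)<v_i(x')$ implies $g_i(x)\le g_i(x')$, for each $i$.*

*Then $g_i=\kappa v_i+\mathrm{const}$ with a common $\kappa$, and $\kappa\ge0$ in case (ii).*

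*Proof.* In case (ii), define $h_i(s):=\sup\{g_i(x):v_i(x)<s\}$ on the open interval $v_i(O)$. This function is finite and nondecreasing, and $h_i(s)\le g_i(x)\le h_i(s+)$ when $v_i(x)=s$.

In both cases, $h_1(s)+h_2(t)+h_3(-s-t)=0$ almost everywhere on the open set $(v_1,v_2)(O)$. Applying $\partial_s\partial_t$, $\partial_s(\partial_s-\partial_t)$ and $\partial_t(\partial_s-\partial_t)$ gives $h_i''=0$ in distributions. Being continuous or monotone, each $h_i$ is affine. The equation forces equal slopes. ∎

### 2.3. What universality requires

**Lemma 5.** *Assume that $D$ represents $f_P$ for all priors with at most three atoms. Fix $y,y'$, and put $u=\ell_{y'}-\ell_y$ and $g=D(\cdot,y)-D(\cdot,y')$. If $u(x)<u(x')$, then $g$ is nondecreasing along the segment from $x$ to $x'$. It is strictly increasing there if the minimizers in (1) are unique.*

*Proof.* The penalty is finite at the minimizers. Adding the optimality inequalities for $y$ and $y'$ therefore gives
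$$g(f_P(y))\le g(f_P(y')).\tag{6}$$
With unique minimizers, (6) is strict when $f_P(y)\ne f_P(y')$.

Extend the segment slightly at both ends to $[z,z']\subset\mathcal X$ with $u(z)<u(z')$, and order it from $z$ to $z'$. For $m\in(z,z')$, let $\mu_m$ be the probability on $\{z,z'\}$ with mean $m$. The normalization of $e^u\mu_m$ has a mean $T(m)>m$, continuous in $m$.

For $\theta\in[0,1]$, take $P$ proportional to $e^{-\ell_y}\big((1-\theta)\delta_m+\theta\mu_m\big)$. Then $f_P(y)=m$, while $f_P(y')$ covers $[m,T(m)]$ as $\theta$ varies. Thus $g(m)\le g(m')$ for all $m'\in(m,T(m)]$, strictly in the case of uniqueness. Since $\|T(m)-m\|$ is bounded away from zero on $[x,x']$, finitely many such steps prove the claim. ∎

### 2.4. Models with monotone log-ratios

**Theorem 2.** *If $q$ satisfies (c), it is of at least one of the following types:*

(I) *scalar type: every log-ratio is constant on every wall of every log-ratio;*

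(II) *the form (3);*

(III) *the form (4);*

(IV) *cubic type: there are exactly three classes of observations, and their log-ratios are given by a plane cubic as in Lemma 8.*

The proof is in Appendix A.3. Conversely, (3) and (4) imply (c), since each log-ratio is then a monotone function of a quotient of affine functions with positive denominator.

**Example 3 (type IV is needed).** For $x\in(-4,-3)\times(-1,1)$, the polynomial $t^3+x_1t+x_2$ has simple real roots $r_1<r_2<r_3$, with zero sum. Each level set of $r_i$ is the full trace of a line $t^3+x_1t+x_2=0$, so $r_i$ is quasi-affine. The model $\ell_1=0$, $\ell_2=r_1$, $\ell_3=r_1+r_2$ therefore satisfies (c). It is not of type I, because distinct walls meet. It is not of type II or III, because the walls of $r_1$ do not belong to a pencil of lines.

**Lemma 6.** *For the models (3) and (4), $-\log q$ is universal, and the minimizers can be made unique.*

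*Proof.* We exhibit $w$ in (5).

For (3), let $N_y=\int B\,q(y|\cdot)\,dP$ and $\pi_y=B\,q(y|\cdot)P/N_y$. The log-ratio $u=(A_{y'}-A_y)/B$ satisfies, by Jensen's inequality,
$$-c(y,y')=u(f_P(y))=\int u\,d\pi_y\le\log\int e^u\,d\pi_y=\log\frac{N_{y'}}{N_y}.$$
So $w(y)=-\log N_y$ works.

For (4), let $N_y=\int A_y\,q(y|\cdot)\,dP$, $\pi_y=A_y\,q(y|\cdot)P/N_y$ and $R=A_{y'}/A_y$. If $\alpha\ne-1$, comparing the power means of orders $1$ and $\alpha+1$ gives, for either sign of $\alpha$,
$$-c(y,y')=\alpha\log\int R\,d\pi_y\le\frac\alpha{\alpha+1}\log\int R^{\alpha+1}d\pi_y=\frac\alpha{\alpha+1}\log\frac{N_{y'}}{N_y}.$$
So $w(y)=-\frac\alpha{\alpha+1}\log N_y$ works.

If $\alpha=-1$, then $\pi_y=\pi$ does not depend on $y$, and both $R$ and $1/R$ are integrable. Since $-\log\int R\,d\pi\le-\int\log R\,d\pi$, we may take $w(y)=\int\log(A_y/A_{y_0})\,d\pi$ for a fixed $y_0$.

In each case, equality requires the log-ratio to be $P$-almost surely constant, and then $f_P(y)=f_P(y')$. Lemma 1 concludes. ∎

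**Lemma 7.** *If $q$ satisfies (c) and is of type I or IV, then $-\log q$ is universal.*

**Theorem 3.** *If $q$ satisfies (c) and is not of type I, its universal fidelities are exactly the functions $-\kappa\log q(y|x)+a(x)+b(y)$ with $\kappa\ge0$.*

These are proved in Appendices A.4 and A.5.

**Proof of Theorem 1.** As $-\log q$ is faithful, (a) implies (b). Theorem 2 and Lemmas 6 and 7 show that (c) implies (a). The final assertion of the theorem follows from the strict case of Lemma 5.

Assume (b), and suppose a log-ratio $u$ is not monotone on some segment. Exchanging $y$ and $y'$ if necessary, there are points $x_1,x_2,x_3$ in this order on the segment with $u(x_2)>\max\{u(x_1),u(x_3)\}$. Moving $x_3$ towards $x_2$, we obtain $u(x_1)<u(x_3)<u(x_2)$. Lemma 5 for $(x_1,x_3)$ gives $g(x_2)\le g(x_3)$, and for $(x_3,x_2)$ it gives the reverse inequality. So $g(x_2)=g(x_3)$ while $u(x_2)\ne u(x_3)$, contradicting faithfulness. ∎

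**Remark.** Theorem 1 also holds for open convex subsets of a separable Hilbert space. Necessity uses only segments. For sufficiency, apply the theorem in the affine hull of a finitely supported prior, and sum the optimality inequalities to obtain the cycle inequalities of Lemma 1. These pass to every admissible prior by the law of large numbers and the continuity of the $\ell_y$.

### 2.5. Scalar denoising

**Proof of Proposition 1.** The log-ratios $(y'-y)\log x+\mathrm{const}$ are monotone. The Kullback–Leibler fidelity differs from $-\log q$ by a function of $y$. ∎

**Proof of Proposition 2.** With $G=-\log p_N$, property (c) says that $G(\cdot+h)-G$ is monotone for every $h$. This holds if $G$ is convex.

Conversely, under (c), one direction of monotonicity occurs for infinitely many $h=2^{-k}$. By summing translates and by continuity, it holds for all $h>0$. So $G$ is midpoint convex or midpoint concave, hence convex or concave. Integrability of $e^{-G}$ excludes concavity. ∎

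### 2.6. Multivariate denoising

**Proof of Proposition 3.** Suppose $q$ is of type I. Either all log-ratios are constant, or there is a wall, which has more than one point because $n\ge2$. In both cases there are $x\ne x'$ at which all log-ratios agree, contradicting identifiability. Type IV is excluded by hypothesis. Apply Theorems 1–3 and Lemma 6. ∎

**Proof of Proposition 4.** Use the notation of Lemma 5, and first suppose that all entries of $y'-y$ are positive. Then $u=\sum_i(y_i'-y_i)\log x_i+\mathrm{const}$ tends to $-\infty$ at both ends of
$$S_r=\{(t,r-t,1,\dots,1):0<t<r\}.$$
Any compact subsegment of $S_r$ can thus be enlarged so that $u$ is larger at whichever end we choose. By Lemma 5, $g$ is constant on $S_r$.

Given $x,x'\in\mathcal X$, for large $r$ the segment $S_r$ contains a point where $u$ is below both $u(x)$ and $u(x')$, and a point where it is above both. Lemma 5 gives $g(x)=g(x')$. Hence $D(\cdot,y)-D(\cdot,y')$ is constant. For arbitrary $y,y'$, compare both with a third observation having strictly larger entries. ∎

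**Example 4.** Two atoms suffice to rule out the Kullback–Leibler fidelity. For $P=\frac13\delta_{(1,5)}+\frac23\delta_{(4,2)}$, one finds $f_P(0,0)=(3,3)$ and $f_P(1,1)=(23/7,19/7)$. Inequality (6) would require $9\le437/49$, which is false.

**Proof of Proposition 5.** A Gaussian model has the form (3) with $B=1$.

Conversely, $p_N$ is not proportional to a nontrivial translate of itself: the factor would be $1$, and a periodic density is not integrable. So $q$ is identifiable, distinct observations are inequivalent, and Proposition 3 applies. Positive affine functions on $\mathbb R^n$ are constant, so all log-ratios are affine. The distributional second derivatives of $\log p_N$ are therefore translation invariant, hence constant. Thus $\log p_N$ is quadratic, and integrability makes $p_N$ Gaussian. ∎

**Proof of Proposition 6.** Assume universality. Here $g(x)=\langle y'-y,x\rangle+\mathrm{const}$. By the contrapositive of Lemma 5, $g(x)<g(x')$ implies $u(x)\le u(x')$. For three noncollinear observations, Lemma 4(ii) then gives $u=\kappa g+\mathrm{const}$ for all three pairs, with $\kappa\ge0$.

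Fix such a triple. Every observation forms a noncollinear triple with two of its members, and the shared pair forces the same $\kappa$. This proves (2).

The converse follows from Lemma 6 when $\kappa>0$. When $\kappa=0$, $f_P$ is constant, and we take $\varphi$ finite only at its value. ∎

## Appendix A. Proofs

A triple $(u_1,u_2,u_3)$ of quasi-affine functions with zero sum is *crossing* if one of them is nonconstant on a wall of another. We identify a hyperplane $\{A=0\}$ with the point $[A]$ of the projective space of affine functions. By Lemma 2, each wall determines such a point.

### A.1. The structure of crossing triples

Let $V$ be a three-dimensional space of affine functions. Any basis identifies $V$ with $\mathbb R^3$, so that $A(x)=\langle A,p(x)\rangle$ for an affine map $p$. When $p(x)\neq0$, let $x^*$ be the projective line $\{[A]:A\in V\setminus\{0\},\ A(x)=0\}$. For a cubic form $F$ on $V$, consider
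$$\dot Z=\nabla F(Z)\times Z,\qquad\|Z\|=1,\qquad F(Z)=0.\tag{7}$$
The flow preserves both constraints, so solutions are analytic and defined on $\mathbb R$. By Euler's identity they satisfy
$$Z\times\dot Z=\nabla F(Z).\tag{8}$$

**Lemma 8.** *For every crossing triple there is a space $V$ and, for any basis of $V$, a cubic form $F$ and solutions $Z_1,Z_2,Z_3$ of (7) with the following properties. For every $x\in\mathcal X$, $p(x)\ne0$ and the points $[Z_i(u_i(x))]$ are three distinct simple zeros of $F$ on $x^*$. Every nonempty level set $\{u_i=s\}$ is the wall $[Z_i(s)]$. The $u_i$ are analytic with pairwise independent gradients, and*
$$du_i=-\frac{\langle Z_i,dp\rangle}{\langle\nabla F(Z_i)\times Z_i,\,p\rangle},\qquad Z_i=Z_i(u_i(x)).\tag{9}$$

Step 2 below is the classical Graf–Sauer argument; see also [4, Section 4] for the grid induction. The identity in Step 3 is Abel's theorem for a cubic.

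*Proof.* **Step 1: three arcs of walls.** Say $u_2$ is nonconstant on a wall $W_1$ of $u_1$. It takes an interval of values there, so we can choose $x_0\in W_1$ at which the level sets $W_2,W_3$ of $u_2,u_3$ are also walls. Subtracting constants, assume $u_i(x_0)=0$. The $W_i$ are distinct: if two coincided, the zero sum would make all three coincide.

For each $x$, choose by Lemma 2 a hyperplane $H_i(x)\ni x$ on whose trace in $\mathcal X$ the function $u_i$ is constant. As $x\to x_0$, $H_i(x)$ tends to the hyperplane of $W_i$. Indeed, any limit passes through $x_0$, and $u_i$ vanishes on its trace. Fix an open ball $N\subset\mathcal X$ around $x_0$ on which the three $H_i(x)$ are distinct.

Suppose the level set $S$ of $u_1$ through $x\in N$ has interior points. The convex open set $O=N\cap\operatorname{int}S$ is dense in $N\cap S$, and $u_2+u_3$ is constant on it. For $z\in O$, $u_2$ is then constant on both $O\cap H_2(z)$ and $O\cap H_3(z)$, so its level set through $z$ has interior points. Hence $u_2(O)$ is countable and connected, and $u_2$ is constant on $N\cap S\supset N\cap H_1(x)$. This is impossible for $x$ near $x_0$, because $u_2$ takes both signs on $N\cap W_1$.

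The same argument applies to each index. So, for some $\varepsilon>0$ and all $|s|\le\varepsilon$, the set $\{u_i=s\}$ is a wall $\Gamma_i(s)$. The arcs $\Gamma_i$ are injective, and continuous by the limit argument above. After decreasing $\varepsilon$, any two walls from different arcs are distinct and meet in $\mathcal X$. Two consequences follow.

- If $s_1+s_2+s_3=0$, the points $\Gamma_i(s_i)$ are collinear, since the third wall contains the intersection of the first two.
- A line joining points of two different arcs contains at most one point of each arc, since all its hyperplanes share a point of $\mathcal X$.

**Step 2: the arcs lie on a plane cubic.** Let $M\ge2$ be a power of two. For $|k|\le M$, let $a_k,b_k,c_k$ be the values of $\Gamma_1,\Gamma_2,\Gamma_3$ at $k\varepsilon/M$.

The projective plane spanned by $a_0,a_1,b_0$ contains $c_0,c_{-1},b_1,b_{-1}$. If it contains $a_k$, it contains $c_{-k}$, then $b_k$ and $a_{k\pm1}$. So it contains the whole grid.

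We use Chasles' theorem: if two triples of lines in a plane meet in exactly nine distinct points, every cubic through eight of them passes through the ninth. For $i+j+k=0$, it applies to the *block* $(i,j,k)$, consisting of the nine points $a_{i+r},b_{j+r},c_{k+r}$ with $r\in\{-1,0,1\}$. The two triples of lines are given by the index offsets that are cyclic permutations of $(0,1,-1)$ and of $(0,-1,1)$.

Choose a nonzero cubic form vanishing at the nine points $a_{-1},a_0,a_1,a_2,b_{-1},b_0,b_1,c_{-1},c_0$. Block $(0,0,0)$ adds $c_1$. If the cubic contains $b_j,c_j$ for $|j|\le r$, where $1\le r<M$, then the blocks
$$(1,r-1,-r),\quad(1,-r,r-1),\quad(0,r,-r),\quad(0,-r,r)$$
successively add $c_{-r-1},b_{-r-1},b_{r+1},c_{r+1}$. Finally, the blocks $(i,0,-i)$ add all the $a_i$.

The grids are nested, so their plane $\mathbb P(V)$ does not depend on $M$. The spaces of cubic forms vanishing on them are nonzero, finite-dimensional and decreasing. They therefore share some $F\ne0$, which vanishes on the three arcs by continuity. Since two walls of $u_1$ have no common point in $\mathcal X$, the map $p$ does not vanish on $\mathcal X$.

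**Step 3: local parametrization.** If $Z$ solves (7) and $[Z(s)]\in x^*$, then
$$\langle\dot Z,p\rangle=\langle\nabla F(Z),Z\times p\rangle$$
is the derivative of $F$ along $x^*$. It is nonzero exactly when the zero is simple. We claim:

> $(*)$ Suppose $Z_1,Z_2,Z_3$ solve (7), and the $[Z_i(s_i)]$ are distinct simple zeros of $F$ on $z^*$. Near $z$, the equations $\langle Z_i(\tau_i(x)),p(x)\rangle=0$, $\tau_i(z)=s_i$, have locally unique analytic solutions. Their gradients are pairwise independent, and $\tau_1+\tau_2+\tau_3$ is constant.

The implicit function theorem gives the solutions, with $d\tau_i=-\langle Z_i,dp\rangle/\langle\dot Z_i,p\rangle$. The gradients are nonzero normals to three distinct hyperplanes through $x$, so they are pairwise independent.

On the plane $p^\perp$, put $\omega(A,A')=\det(A,A',p)$ and factor $F=\lambda\prod_i\omega(\cdot,Z_i)$. Then
$$\langle\dot Z_1,p\rangle=\lambda\|p\|^2\,\omega(Z_1,Z_2)\,\omega(Z_1,Z_3),$$
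and cyclically. Therefore $\sum_iZ_i/\langle\dot Z_i,p\rangle$ is a multiple of
$$\omega(Z_2,Z_3)Z_1+\omega(Z_3,Z_1)Z_2+\omega(Z_1,Z_2)Z_3,$$
which vanishes by Cramer's rule. This proves $(*)$.

The lines joining $\Gamma_1(s)$ to $\Gamma_2(0)$, for $|s|<\varepsilon$, are distinct, so one of them is not contained in the cubic. It equals $x_1^*$ for a point $x_1$ common to the two walls. The three points $\Gamma_i(u_i(x_1))$ are distinct zeros of $F$ on it, hence simple.

Take solutions $Z_i$ through these points at times $u_i(x_1)$, and apply $(*)$. Near $x_1$ we have $\sum_i\tau_i=0$ and $\Gamma_i(u_i)=[Z_i(\tau_i)]$, so $u_i$ is a continuous function of $\tau_i$. Lemma 4 gives $u_i=\kappa\tau_i+\mathrm{const}$, with $\kappa\neq0$. Replacing $F$ by $F/\kappa$ and reparametrizing time, we obtain $u_i=\tau_i$ near $x_1$. The $Z_i$ are not stationary, so $\dot Z_i$ never vanishes.

**Step 4: continuation to $\mathcal X$.** We use the following observation.

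> $(**)$ If $\langle Z_i(u_i),p\rangle=0$ on an open set $O$, then $\{u_i=s\}$ is the wall $[Z_i(s)]$ for every $s\in u_i(O)$.

Indeed, this convex level set is contained in that hyperplane near one of its points, and Lemma 2 applies.

Let $U$ be the interior of the set of $x\in\mathcal X$ for which the $[Z_i(u_i(x))]$ are three distinct points of $x^*$. Let $\mathcal G$ be its component containing $x_1$. We show that $\mathcal G$ is closed in $\mathcal X$. Let $z\in\mathcal X\cap\overline{\mathcal G}$ and $s_i=u_i(z)$. By $(**)$, $I_i=u_i(\mathcal G)$ is a nondegenerate interval, and $s_i\in\overline{I_i}$.

The affine function $Z_i(s_i)$ vanishes at $z$. By $(**)$ and continuity, $u_i=s_i$ on its zero set $K\subset\mathcal X$. For $s\in I_i\setminus\{s_i\}$, the affine function $(Z_i(s)-Z_i(s_i))/(s-s_i)$ therefore has no zero on the convex set $K$. Its limit $\dot Z_i(s_i)$ does not take both signs on $K$. If this limit vanished at $z$, it would vanish on $K$ and be a multiple of $Z_i(s_i)$. That is impossible, because it is nonzero and orthogonal to $Z_i(s_i)$.

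So each $[Z_i(s_i)]$ is a simple zero on $z^*$. The three are distinct, since two distinct zeros on nearby lines cannot converge to one simple zero. By $(*)$, we obtain functions $\tau_i$ with zero sum on a small ball $N$ around $z$. Local uniqueness gives $\tau_i=u_i$ on $\mathcal G\cap N$. By $(**)$, $u_i=\tau_i$ at every point of $N$ where $\tau_i\in I_i$.

Put $t_i=\tau_i-s_i$, and pick a point of $\mathcal G\cap N$ where no $t_i$ vanishes. Two of them have the same sign there. We treat $t_1,t_2>0>t_3$, the other cases being symmetric. For small $\eta>0$,
$$(s_1,s_1+\eta)\subset I_1,\qquad(s_2,s_2+\eta)\subset I_2,\qquad(s_3-\eta,s_3)\subset I_3.$$
On $O=\{x\in N:0<t_1<\eta,\ -\eta<t_3<0\}$ we have $u_1=\tau_1$ and $u_3=\tau_3$, hence $u_2=\tau_2$. As $(t_1,t_3)$ is a submersion, $t_2=-t_1-t_3$ takes every value in $(-\eta,\eta)$ on $O$ when $\eta$ is small. By $(**)$, $u_2=\tau_2$ on a full neighborhood of $z$. Exchanging the indices $1$ and $2$ gives the same for $u_1$, and then for $u_3$.

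Thus $z\in U$, so $z\in\mathcal G$. By connectedness $\mathcal G=\mathcal X$. The argument just given applies at every point of $\mathcal X$ and yields all the assertions. ∎

### A.2. Crossing triples and pencils

Write $\equiv$ for equality up to an additive constant. Say that a function is *of pencil type* if its walls lie on one projective line.

**Lemma 9.** *Let $(u_1,u_2,u_3)$ be a crossing triple.*

(a) *If $u_1$ is not of pencil type, every crossing triple $(u_1,u_2',u_3')$ agrees with it up to constants and the exchange of the last two members.*

(b) *If two members are of pencil type, then all three are, and either*
$$(u_1,u_2,u_3)\equiv\alpha\Big(\log\frac{A_2}{A_3},\log\frac{A_3}{A_1},\log\frac{A_1}{A_2}\Big)\quad\text{or}\quad(u_1,u_2,u_3)\equiv\frac{(C_1,C_2,C_3)}B.$$
*Here $\alpha\neq0$, the functions $A_i,C_i,B$ are affine, and $A_i,B>0$ on $\mathcal X$.*

*Proof.* (a) The walls of $u_1$ span $V$, so we may apply Lemma 8 to both triples with the same space and basis. On the interval $u_1(\mathcal X)$ we have $Z_1'=\pm Z_1$ with a fixed sign, where primes refer to the second triple. By (8), $\nabla(F-F')$ vanishes on an infinite noncollinear set of projective points.

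The cubic form $F-F'$ vanishes on the line through any two of these points, since it has two double zeros there. There are infinitely many such lines, so $F=F'$. The two remaining zeros on $x^*$ are then the same for both triples, with a matching that is constant by connectedness. Formula (9), which is unchanged under $Z_i\mapsto-Z_i$, concludes.

(b) Let the walls of $u_1,u_2$ lie on lines $\Lambda_1,\Lambda_2$. Both lines are contained in the cubic. Each $x^*$ meets $\Lambda_i$ only at $[Z_i(u_i(x))]$, so $\Lambda_1\ne\Lambda_2$. Hence $F$ is a product of three linear forms, and the walls of $u_3$ lie on the third line $\Lambda_3$, distinct from the other two. A point common to two of the lines lies on no $x^*$, so it has a representative that is positive on $\mathcal X$.

If the lines form a triangle, let $A_i>0$ represent the vertex opposite $\Lambda_i$. Put $v_1=\log(A_2/A_3)$, and cyclically.

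If they are concurrent at $[B]$, with $B>0$, choose $[C_i]\in\Lambda_i\setminus\{[B]\}$ with $C_1+C_2+C_3=0$. This is possible because $V/\mathbb RB$ has dimension two. Put $v_i=C_i/B$.

In both cases the $v_i$ are submersions with zero sum, and $v_i$ has the same level sets as $u_i$. Lemma 4(i) concludes. ∎

These expressions are unique in the following sense. Homogenize affine functions into linear forms on $\mathbb R^{n+1}$. The differential of a nonconstant $\alpha\log(A/A')$ has simple poles along two hyperplanes, with residues $\pm\alpha$. That of a nonconstant $C/B$ has a double pole along one hyperplane. Consequently:

- no nonconstant function has both forms;
- a nonconstant $C/B$ determines $B$ up to a factor;
- a nonconstant $\alpha\log(A/A')$ determines $(\alpha,A,A')$, up to rescaling $A,A'$ and replacement by $(-\alpha,A',A)$.

### A.3. Proof of Theorem 2

Keep one observation per class. Say that $\{i,j,k\}$ *crosses* if $(\ell_j-\ell_k,\ell_k-\ell_i,\ell_i-\ell_j)$ is a crossing triple. If some log-ratio is nonconstant on a wall of $\ell_i-\ell_j$, then so is some $\ell_k-\ell_i$, and $\{i,j,k\}$ crosses.

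Assume that $q$ is not of type I. Then some triple $\{1,2,3\}$ crosses.

**Step 1: a picture in terms of gradients.** By Lemma 8, $\ell_1-\ell_2$ and $\ell_1-\ell_3$ cannot both be constant on a hyperplane section of $\mathcal X$. Every nonconstant log-ratio has a wall, so every pair $i\neq j$ belongs to a crossing triple. Hence every nonconstant log-ratio is analytic without critical points.

Fix $\bar x\in\mathcal X$ and put $\gamma_i=\nabla(\ell_i-\ell_1)(\bar x)$. These points are distinct, and a triple crosses exactly when its three points are not collinear. A point other than a vertex lies on at most one side line of a triangle. So a fourth observation crosses with at least two of the three pairs of any crossing triple.

If there are only three classes, $q$ is of type IV. Assume now that there are at least four.

**Step 2: all crossing triples are of pencil type.** Otherwise, by Lemma 9(b), we can label a crossing triple so that neither $\ell_1-\ell_2$ nor $\ell_1-\ell_3$ is of pencil type. Take a fourth observation, labeled $4$. By symmetry we may assume that $\{1,2,4\}$ crosses. Since $\ell_4\not\equiv\ell_3$, Lemma 9(a) gives $\ell_4\equiv\ell_1+\ell_2-\ell_3$.

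Then $\gamma_4-\gamma_1=\gamma_2-\gamma_3$ is not parallel to $\gamma_3-\gamma_1$, so $\{1,3,4\}$ crosses too. The same lemma gives $\ell_4\equiv\ell_1+\ell_3-\ell_2$. Hence $\ell_2\equiv\ell_3$, a contradiction.

**Step 3: assembling the triples.** Suppose $\{1,2,3\}$ has the second form in Lemma 9(b). Every other $k$ crosses with one of its pairs. By uniqueness, that triple has the same form and the same $B$. So all $\ell_k-\ell_1$ have the form $A_k/B$, which is (3).

Otherwise, there is a function $a$ with $\ell_i\equiv a+\alpha\log A_i$ for $i=1,2,3$. Any other $k$ crosses with two pairs, say $\{1,2\}$ and $\{1,3\}$. By uniqueness, there are positive affine $A,A'$ such that both of the following hold:
$$\ell_k-a\equiv\alpha\log A\quad\text{or}\quad\ell_k-a\equiv\alpha\log(A_1A_2/A),$$
$$\ell_k-a\equiv\alpha\log A'\quad\text{or}\quad\ell_k-a\equiv\alpha\log(A_1A_3/A').$$
If the second alternative held twice, $A_2A'$ would be proportional to $A_3A$. As $A_2$ and $A_3$ are not proportional, unique factorization of the homogenized forms would give $A\propto A_2$. Then $\ell_k\equiv\ell_1$, which is excluded. So a first alternative holds for every $k$. Absorbing the constants into the affine functions gives (4). ∎

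### A.4. Proof of Lemma 7

Fix an admissible prior. Equivalent observations give the same posterior mean and the same minimization problem, so keep one per class. By Lemma 1, it suffices to exclude cycles with negative sum.

Suppose there is one, and take a shortest one, labeled $1,\dots,k$ with indices modulo $k$. Its members are distinct, and $k\ge3$ by Lemma 3. Write $m_i=f_P(i)$.

Adding constants to the $\ell_i$ changes neither the $m_i$ nor the cycle sums. We can thus arrange that $c(i,i+1)<0$ for all $i$. By a further small change, we can also make $\{\ell_1=\ell_2\}$ have empty interior.

For $j\notin\{i,i+1\}$, the cycle $i,j,j+1,\dots,i$ is shorter, so its sum is nonnegative and $c(i,j)>0$. Therefore
$$\ell_{i+1}(m_i)>\ell_i(m_i)>\ell_j(m_i),\qquad j\notin\{i,i+1\}.\tag{10}$$
Let $S_i=[m_{i-1},m_i]$. By (10) at both ends and property (c),
$$\ell_i>\ell_j\ \text{ on }S_i,\qquad j\notin\{i,i+1\}.\tag{11}$$
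Moreover, $\ell_i-\ell_{i+1}$ changes sign on $S_i$. So there is $z_i\in S_i$ at which $\ell_i=\ell_{i+1}>\ell_j$ for all other $j$ in the cycle.

The set $W=\{\ell_1=\ell_2\}$ is a wall containing $z_1$. The function $\ell_1-\ell_2$ is negative on $S_2$ and positive at $m_k$. Hence $W$ meets some $S_j$ with $3\le j\le k$. At such a point $\ell_j>\ell_2$ by (11), whereas $\ell_j<\ell_2$ at $z_1$. So $\ell_j-\ell_2$ changes sign on $W$. For type I, this is a contradiction.

For type IV we have $k=j=3$, and $W$ contains a point where $\ell_1=\ell_2=\ell_3$. By Lemmas 8 and 2, there are affine functions $C_i$ with $\operatorname{sign}C_i=\operatorname{sign}(\ell_i-\ell_{i+1})$ on $\mathcal X$. As $C_3$ vanishes on the nonempty set $\mathcal X\cap\{C_1=C_2=0\}$, we have $C_3=-\lambda_1C_1-\lambda_2C_2$ for some scalars. Evaluating at $z_1$ and $z_2$ shows that $\lambda_2,\lambda_1>0$.

After positive rescaling, $C_1+C_2+C_3=0$. We can then write $C_i=A_i-A_{i+1}$ with $A_i$ affine. At each $x$, the numbers $A_i(x)$ are ordered like the numbers $e^{\ell_i(x)}$. The rearrangement inequality gives
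$$\sum_{i=1}^3e^{\ell_i(x)}C_i(x)\ge0 .$$
Integrating against $P$, we obtain
$$\sum_{i=1}^3C_i(m_i)\int e^{\ell_i}\,dP\ge0 .$$
But every $C_i(m_i)$ is negative by (10), a contradiction. ∎

### A.5. Proof of Theorem 3

The listed fidelities are universal by Theorem 1, the case $\kappa=0$ being trivial.

Conversely, let $D$ be universal. For any crossing triple of observations, Lemmas 5, 8 and 4(ii) give a number $\kappa\ge0$ such that
$$D(\cdot,i)-D(\cdot,j)\equiv\kappa(\ell_j-\ell_i)$$
for all three of its pairs.

Fix a crossing triple $\{1,2,3\}$. For any $y\in\mathcal Y$, the point $\gamma_y$ of Appendix A.3 misses at least one side line of the triangle $\gamma_1\gamma_2\gamma_3$. So $y$ forms a crossing triple with two of $1,2,3$, and the shared pair forces the same $\kappa$. Thus $D(\cdot,y)+\kappa\ell_y\equiv D(\cdot,1)+\kappa\ell_1$ for every $y$, as claimed. ∎
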